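\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}[1]{\mathrm{C}_{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Spurious influence in misspecified\\ multilinear tensor regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coefficients of a multilinear tensor regression are often read as a network of influences. This reading requires that a slice of the predictor with no effect on a slice of the outcome receive a limiting coefficient of zero, even if the model is wrong. Hoff (2015) proved this for matrix data whose predictors have a separable covariance or uncorrelated rows. This article gives the necessary and sufficient condition, for tensors of any order and for both least squares and separable Gaussian likelihood. Where the condition fails, the zero is lost for almost every true regression. We find the optimal bound on the resulting spurious effect. For square matrix data its constant is an explicit function of the distance from the predictor covariance to the class satisfying the condition. The same constant gives the largest efficiency cost of a test that needs no such condition, and we construct an exact test with optimal local power. For a tensor autoregression with white innovations, we show that the only zeros guaranteed by the true influence network are those between its connected components.
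\end{abstract}

\noindent\textit{Key words and phrases.} Contamination bias, Granger causality, Kronecker product, network, pseudotrue parameter, vector autoregression.

\section{Introduction}\label{sec1}

Relations among a set of nodes, recorded repeatedly over time, form a sequence of matrices $Y_1,\ldots,Y_n$. Hoff (2015) proposed to describe the dependence in such a sequence by the bilinear regression
\begin{equation}\label{blr}
Y_t=AX_tB^T+E_t,
\end{equation}
with $X_t=Y_{t-1}$, and by its multilinear analogue for tensors. In his analysis of international relations, a nonzero entry $a_{ij}$ of $A$ is taken to mean that the actions of country $j$ help to predict those of country $i$, and the fitted matrix is displayed as a directed graph.

Model (\ref{blr}) replaces an unrestricted regression matrix $\Theta$ by a Kronecker product $B\otimes A$, and will seldom hold exactly. The least squares estimates then approach a pseudotrue value [White (1981)], and one must ask whether an absent influence is still absent at that value. Hoff's Propositions 1 and 2 show that it is, in two cases: when row $j$ of $X$ is uncorrelated with the other rows, and when the covariance of $X$ has the separable form $\Omega\otimes\Psi$.

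A small example shows that some condition is needed. Let $X$ be a $2\times2$ matrix of standardized variables with uncorrelated columns. Let the correlation be $r$ within the first column and $-r$ within the second, where $0<r<1$. Suppose that each outcome depends only on the predictor in the same position:
\begin{equation}\label{example}
\E[Y\mid X]=\begin{pmatrix}x_{11}&-x_{12}\\2x_{21}&2x_{22}\end{pmatrix}.
\qquad\text{Then}\qquad
A=\begin{pmatrix}0&r\\0&2\end{pmatrix},\quad B=I
\end{equation}
is the pseudotrue value, unique up to scale (Appendix \ref{appb}). The fit attributes the first row of $Y$ entirely to the second row of $X$, which has no effect on it.

Most later theory concerns a correctly specified model, as in Ding and Cook (2018), Chen, Xiao and Yang (2021) and Li and Xiao (2021). Marrs et al.\ (2020) study the pseudotrue parameters of an additive alternative to (\ref{blr}), again using separable predictor covariances. Van der Sluis (2026) obtains confidence intervals for Kronecker structured autoregressions when the specification error is of the order of the sampling error. We are not aware of an earlier converse to Hoff's propositions, or of a sharp bound for fixed misspecification when their hypotheses fail.

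The mechanism behind (\ref{example}) is known in econometrics. In a linear regression on several treatments whose effects vary across strata, each coefficient can absorb the effects of the other treatments. This is the contamination bias of Sun and Abraham (2021) and Goldsmith-Pinkham, Hull and Koles\'ar (2024). Our starting point is the same partial regression argument, with the columns of $X$ in the role of strata. Here, however, the columns may be correlated and may affect one another, and the regressors depend on $B$, which solves a nonconvex problem. In an autoregression the predictor covariance also depends on $\Theta$.

This article determines when zeros survive and how badly they can fail. In Section \ref{sec2} we show that a zero in position $(i,j)$ is always preserved if the regression of row $j$ of $X$ on the other rows has scalar coefficients, and that otherwise it is almost never preserved. This holds in all dimensions apart from one degenerate case, and contains both of Hoff's propositions. We then give the best possible bound on a spurious effect under an arbitrary covariance. Section \ref{sec3} extends these results to tensors and to estimation with a separable error covariance, and finds the cost of removing the covariance condition altogether. Section \ref{sec4} treats autoregressions. Some remaining questions are discussed in Section \ref{sec5}, and all proofs are in Appendix \ref{appa}.

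\section{Zeros in the bilinear regression model}\label{sec2}

Let $Y\in\R^{m_1\times m_2}$ and $X\in\R^{p_1\times p_2}$ have mean zero and finite second moments. Write $y$ and $x$ for their vectorizations, and $y_i$ and $x_j$ for their rows, regarded as column vectors. We assume that $\Sigma=\E[xx^T]$ is positive definite, and let $\Theta=\E[yx^T]\Sigma^{-1}$. Thus $\Theta x$ is the best linear predictor of $y$; the conditional mean need not be linear. For a matrix $M$ of the size of $\Theta$, let $M_{ij}$ be the block that maps $x_j$ to $y_i$. In particular $(B\otimes A)_{ij}=a_{ij}B$. Row $j$ has no effect on row $i$ if $\Theta_{ij}=0$.

Up to an additive constant, the population least squares criterion is
\[
\|\Theta-B\otimes A\|_\Sigma^2,\qquad \|M\|_\Sigma^2=\tr(M\Sigma M^T).
\]
A \emph{pseudotrue parameter} is a global minimizer. One exists because the Kronecker products form a closed set, and it is nonzero when $\Theta\ne0$ because they form a cone that spans all matrices. A \emph{critical point} is a nonzero product at which the derivatives in $A$ and $B$ vanish. Results about critical points therefore cover local minima as well as pseudotrue parameters.

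\subsection{A necessary and sufficient condition}

Regress row $j$ of $X$ on the other rows:
\begin{equation}\label{partial}
x_j=\sum_{l\ne j}\Gamma_lx_l+z,\qquad \E[zx_l^T]=0\quad(l\neq j).
\end{equation}
We say that $\Sigma$ satisfies \emph{condition $\C{j}$} if every $\Gamma_l$ is a scalar multiple of the identity. For random vectors write $\langle u,v\rangle=\E[u^Tv]$ and $\|u\|^2=\langle u,u\rangle$. Given $B\ne0$, define
\begin{equation}\label{astar}
a^*_{ij}=\frac{\langle\Theta_{ij}z,Bz\rangle}{\|Bz\|^2}.
\end{equation}
Then $a^*_{ij}B$ is the projection of the true block $\Theta_{ij}$ onto $B$, weighted by the partial covariance of $x_j$.

\begin{theorem}\label{thm1}
Fix $\Sigma$ and a position $(i,j)$.
\begin{enumerate}
\item[(a)] If $\C{j}$ holds, then $a_{ij}=a^*_{ij}$ at every critical point. In particular, $\Theta_{ij}=0$ implies $a_{ij}=0$.
\item[(b)] If $\C{j}$ fails and $(m_1,p_1)\ne(1,2)$, then for Lebesgue almost every $\Theta$ in the subspace $\{\Theta:\Theta_{ij}=0\}$, every critical point has $a_{ij}\ne0$.
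\end{enumerate}
\end{theorem}

The exclusion in (b) is needed: if $(m_1,p_1)=(1,2)$, a matrix $\Theta$ with a zero block is itself a Kronecker product and is fitted exactly.

In Hoff's first proposition every $\Gamma_l$ is zero, and $\E[y_ix_j^T]=0$ gives $\Theta_{ij}=0$. In his second, $\Sigma=\Omega\otimes\Psi$ and $\Gamma_l=-(\Psi^{-1})_{jl}I/(\Psi^{-1})_{jj}$. Both are thus cases of (a). Requiring the condition for all rows gives the covariances under which the whole network is recovered. For a set $G$ of positions, let $L_G$ be the space of matrices whose blocks vanish outside $G$.

\begin{corollary}\label{cor1}
If $(m_1,p_1)\ne(1,2)$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $\Theta\neq0$, every pseudotrue parameter has $a_{ij}=0$ wherever $\Theta_{ij}=0$.
\item[(ii)] For every nonempty $G$ and almost every $\Theta\in L_G$, every critical point has $\{(i,j):a_{ij}\ne0\}=G$.
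\item[(iii)] The rows of $X$ can be partitioned into mutually uncorrelated groups, with group $c$ having a separable covariance $\Omega_c\otimes\Psi_c$.
\end{enumerate}
\end{corollary}

\subsection{The size of a spurious effect}

Condition $\C{j}$ will rarely hold exactly, so it is useful to know what an approximation to it guarantees. Given $B\ne0$, let $v$ be the residual from projecting $Bx_j$ onto the scalar linear combinations of $\{Bx_l:l\ne j\}$. By (\ref{partial}),
\begin{equation}\label{vw}
v=Bz+w,
\end{equation}
where $w$ is a linear function of the rows other than $x_j$. Define
\[
\tau(B)=\frac{\|w\|}{\|Bz\|},\qquad \tau_j=\max_{B\ne0}\tau(B).
\]
The maximum exists because $\tau$ is continuous and invariant to scale.

Since $a_{ij}$ is identified only up to scale, we measure it by $g_{ij}=|a_{ij}|\,\|v\|$. At a critical point, $g_{ij}^2$ is the variance explained by the link: it is the increase in mean squared error when $a_{ij}$ is set to zero and the rest of row $i$ of $A$ is refitted. We compare it with the lack of fit in that row,
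\[
\delta_i=\Bigl\|\sum_l(\Theta_{il}-a_{il}B)x_l\Bigr\|.
\]
Finally, the departure of $\Sigma$ from $\C{j}$ is measured by
\[
\kappa_j=\inf\{\kappa:\ S\preceq\Sigma\preceq\kappa S\text{ for some positive definite $S$ satisfying }\C{j}\},
\]
where $\preceq$ is the positive semidefinite order. Thus $\log\kappa_j$ is the distance from $\Sigma$ to this class in Hilbert's projective metric.

\begin{theorem}\label{thm2}
Let $\Sigma$ be any positive definite matrix.
\begin{enumerate}
\item[(a)] At every critical point, $|a_{ij}-a^*_{ij}|\,\|v\|\le\tau(B)\delta_i$. In particular,
\begin{equation}\label{leak}
\Theta_{ij}=0\quad\Longrightarrow\quad g_{ij}\le\tau_j\delta_i.
\end{equation}
\item[(b)] If $m_1\ge2$, the constant $\tau_j$ in (\ref{leak}) cannot be reduced, for any $\Sigma$, even if only pseudotrue parameters are considered.
\item[(c)] We have
\begin{equation}\label{kant}
\tau_j\le\frac{\kappa_j-1}{2\sqrt{\kappa_j}},
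\end{equation}
with equality whenever $m_2\ge p_2$.
\end{enumerate}
\end{theorem}

A spurious effect is therefore bounded by a product of two errors, one in the mean model and one in the covariance condition. If $\Sigma$ lies between $S$ and $2S$ for some separable $S$, for example, then $g_{ij}^2\le\delta_i^2/8$. When $Y$ and $X$ have the same dimensions, as they do for lagged relational data, (\ref{kant}) is an identity. The example (\ref{example}) attains equality in (\ref{leak}), with $\tau_2=r/\sqrt{1-r^2}$. The inequality in (c) is a form of Wielandt's inequality [Horn and Johnson (2013), Section 7.4], and the equality comes from a minimax argument.

\section{Extension to multiway data and inference}\label{sec3}

\subsection{Multilinear regression with separable errors}\label{sec31}

Now let $Y$ and $X$ be tensors of dimensions $m_1\times\cdots\times m_K$ and $p_1\times\cdots\times p_K$. The multilinear model has coefficient $B_K\otimes\cdots\otimes B_1$. By symmetry it suffices to study the first mode, and we write
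\[
A=B_1,\qquad B=B_K\otimes\cdots\otimes B_2,\qquad q=p_2\cdots p_K.
\]
The ``rows'' $y_i$ and $x_j$ are now vectorized slices along the first mode, and $B$ ranges only over Kronecker products.

Correlated errors are accommodated by a weight matrix $W=W_K\otimes\cdots\otimes W_1$ with positive definite factors. We then use
\begin{equation}\label{weights}
\|M\|^2_\Sigma=\tr(WM\Sigma M^T),\qquad \langle u,v\rangle=\E[u^TW_{-1}v]
\end{equation}
in all the definitions above, where $W_{-1}=W_K\otimes\cdots\otimes W_2$. The weight may also be estimated, as in the array normal model used by Hoff (2015). The population criterion is then the Gaussian quasi-likelihood
\begin{equation}\label{qml}
-\log\det W+\tr\bigl(W[\Sigma_e+(\Theta-M)\Sigma(\Theta-M)^T]\bigr),
\end{equation}
minimized over products $M$ and $W$. Here $\Sigma_e$ is the true covariance of $y-\Theta x$, which need not be separable.

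\begin{theorem}\label{thm3}
Let $K\ge2$.
\begin{enumerate}
\item[(a)] For every fixed $W$, Theorem \ref{thm1}, Corollary \ref{cor1} and Theorem \ref{thm2} hold, except that equality in (\ref{kant}) is asserted only for $K=2$.
\item[(b)] If $\C{j}$ holds and $\Theta_{ij}=0$, then $a_{ij}=0$ at every critical point of (\ref{qml}) with $M\ne0$. If $\C{j}$ fails and $(m_1,p_1)\ne(1,2)$, then for almost every $(\Theta,\Sigma_e)$ with $\Theta_{ij}=0$, every such critical point has $a_{ij}\ne0$.
\item[(c)] The condition holds for all slices of all modes if and only if the indices of each mode can be partitioned into groups so that the resulting subarrays are mutually uncorrelated, and subarray $(c_1,\ldots,c_K)$ has covariance
\[
s_{c_1,\ldots,c_K}\,\Psi_{K,c_K}\otimes\cdots\otimes\Psi_{1,c_1}
\]
for positive scalars $s_{c_1,\ldots,c_K}$ and positive definite matrices $\Psi_{k,c}$.
\end{enumerate}
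\end{theorem}

The class in (c) runs from the separable covariances, with one group in each mode, to the diagonal ones, with every index in its own group. By (b), estimating a separable error covariance leaves the condition unchanged.

\subsection{Inference without a covariance condition}

The condition can be avoided by changing the estimator. For instance, the projection estimator of Chen, Xiao and Yang (2021) finds the nearest Kronecker product to an unrestricted estimate of $\Theta$ in Frobenius norm. Its limit preserves zeros, by Theorem \ref{thm1} with $\Sigma=I$. We now ask how much precision must be given up for such protection.

Consider fixed predictors $X_1,\ldots,X_n$ and independent outcomes with
\[
\operatorname{vec}(Y_t)\sim N(\Theta\operatorname{vec}(X_t),\sigma^2I).
\]
Take $W=I$ and $p_1\ge2$, and put $m=\prod m_k$ and $p=\prod p_k$. Call a test \emph{valid} if it has level $\alpha$ for all $\Theta$ with $\Theta_{ij}=0$, whether or not $\Theta$ is a product. Let $\Sigma_n$ be the sample second moment matrix of the predictors, and let $\hat z_t$ be the residuals in the sample version of (\ref{partial}).

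Fit the multilinear model by least squares under the constraint $a_{ij}=0$, and normalize the resulting $\hat B$ to have Frobenius norm one and a nonnegative first entry. This fit depends on the outcomes only through the least squares estimate of $\Theta$ subject to $\Theta_{ij}=0$; ties are broken by a measurable rule that does so too. With $|\cdot|$ the Euclidean norm and $\hat\sigma^2$ the residual mean square from the unrestricted regression, define
\[
T=\frac{\sum_ty_{i,t}^T\hat B\hat z_t}{\hat\sigma\,(\sum_t|\hat B\hat z_t|^2)^{1/2}}.
\]
Choosing a test direction from the fit under the null hypothesis is the device of Tukey (1949) and Milliken and Graybill (1970).

Let $V_0$ be the manifold of nonzero products with $a_{ij}=0$, and let $T_MV_0$ be its tangent space at $M=B\otimes A$. With $e_i$ a standard basis vector, set
\[
J^*=\sigma^{-2}\|Bz\|^2,\qquad
J=\sigma^{-2}\min_{N\in T_MV_0}\|B\otimes e_ie_j^T-N\|_\Sigma^2.
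\]
The second quantity is the efficient Fisher information for $a_{ij}$ when the multilinear model is assumed correct.

\begin{theorem}\label{thm4}
Let $\Phi$ be the standard normal distribution function.
\begin{enumerate}
\item[(a)] For any design, the power of a valid test at $\Theta=B\otimes A$ is at most
\[
\Phi\Bigl(\sigma^{-1}|a_{ij}|\bigl(\textstyle\sum_t|B\hat z_t|^2\bigr)^{1/2}-\Phi^{-1}(1-\alpha)\Bigr).
\]
\item[(b)] If $n>p$ and $\Sigma_n$ is positive definite, then $T$ has exactly the $t$ distribution with $m(n-p)$ degrees of freedom whenever $\Theta_{ij}=0$.
\item[(c)] Let $\Sigma_n\to\Sigma$ and $B\otimes A\in V_0$, where $B$ has Frobenius norm one and a positive first entry. Along $\Theta_n=B\otimes(A+hn^{-1/2}e_ie_j^T)$ with $h>0$, both the bound in (a) and the power of the one-sided test based on $T$ converge to $\Phi(h\sqrt{J^*}-\Phi^{-1}(1-\alpha))$.
\item[(d)] We have $1\le J/J^*\le1+\tau(B)^2$. If $\C{j}$ fails and $(m_1,p_1)\ne(1,2)$, the first inequality is strict almost everywhere on $V_0$. If $m_1\ge2$, the maximum of $J/J^*$ over $V_0$ is $1+\tau_j^2$.
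\end{enumerate}
\end{theorem}

Thus validity has no asymptotic cost under $\C{j}$, while in the setting of Theorem \ref{thm1}(b) it almost always has one. For a bilinear model with $m_1\geq2$ and $m_2\ge p_2$, the largest factor by which it increases the required sample size is exactly $(\kappa_j+1)^2/(4\kappa_j)$.

Part (a) also limits what can be learned from small samples. If $n\le(p_1-1)q$ and the design is in general position, every $\hat z_t$ is zero, and no valid test has power above its level. A fixed design with the dimensions of Hoff's matrix data, $n=543$ and $p_1=q=25$, falls in this range.

\section{Influence networks for longitudinal data}\label{sec4}

We return to the case $X_t=Y_{t-1}$, with $m_k=p_k$, $p_1\ge2$, $q\ge2$ and $W=I$. Suppose that the data follow a stationary vector autoregression with coefficient $\Theta$ and positive definite innovation covariance $\Sigma_e$. The matrix $\Theta$ is stable, meaning that its spectral radius is below one, and the predictor covariance solves
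\begin{equation}\label{lyap}
\Sigma=\Theta\Sigma\Theta^T+\Sigma_e.
\end{equation}
For $i\ne j$, the statement $\Theta_{ij}=0$ now says that node $j$ does not Granger cause node $i$.

One might hope that the relation (\ref{lyap}), together with white innovations and a sparse true network, would protect some zeros. To examine this, regard a set $G$ of positions as a directed graph, with an edge $j\to i$ for each $(i,j)\in G$. By its components we mean the connected components when directions are ignored.

\begin{theorem}\label{thm5}
\begin{enumerate}
\item[(a)] For almost every $(\Theta,\Sigma_e)$ with $\Theta$ stable and $\Theta_{ij}=0$, every critical point has $a_{ij}\ne0$.
\item[(b)] Let $\Sigma_e=\sigma^2I$, and let $G$ be any graph containing all positions $(i,i)$. If $i$ and $j$ lie in different components, then $a_{ij}=0$ at every critical point, for every stable $\Theta\in L_G$. On the other hand, there is an open set $U\subset L_G$, containing all nonzero stable Kronecker products in $L_G$, with the following property. For almost every $\Theta\in U$, the pseudotrue product is unique and has $a_{ij}\ne0$ for all $i$ and $j$ in the same component.
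\end{enumerate}
\end{theorem}

If the true network is connected, even by a single path, then almost every sufficiently small departure from the model that respects this network makes the pseudotrue network complete. The spurious links are nevertheless weak when the serial dependence is weak.

\begin{theorem}\label{thm6}
Suppose that $\Sigma_e$ satisfies $\C{j}$, as it does if it is separable, and that $\Sigma_e^{-1/2}\Theta\Sigma_e^{1/2}$ has spectral norm at most $\rho<1$. If $\Theta_{ij}=0$, then at every critical point
\[
g_{ij}\le\frac{\rho^2}{2\sqrt{1-\rho^2}}\,\delta_i.
\]
For each $\rho\in(0,1)$, no smaller constant is valid in all dimensions, even for pseudotrue parameters with $K=2$ and $\Sigma_e=I$.
\end{theorem}

For example, if $\rho=1/2$, the variance explained by a spurious link is at most $\delta_i^2/48$, whatever the size and order of the tensor.

\section{Discussion}\label{sec5}

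The zeros of a multilinear fit are protected against misspecification precisely when each slice of the predictor has a scalar regression on the other slices. This is a restrictive property, and lagged predictors generally lack it. In a long series, a fitted coefficient may therefore be clearly different from zero although the corresponding influence is absent. Large effects are more reliable: a link with $g_{ij}>\tau_j\delta_i$ must correspond to a nonzero block of $\Theta$, and no smaller multiple of $\delta_i$ has this property in general.

Three questions are left open. With the innovation covariance fixed at $\sigma^2I$, Theorem \ref{thm5}(b) identifies exactly which zeros are guaranteed, but proves that the others are almost always lost only near the model. We expect this to hold for almost every stable $\Theta\in L_G$. For $K\ge3$, the converse statements do not cover a mode of dimensions $(m_k,p_k)=(1,2)$. Finally, Theorem \ref{thm4} concerns fixed predictors and Gaussian errors, and we have not proved an analogue for lagged predictors.

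\appendix
\section{Proofs}\label{appa}

Theorem \ref{thm1}, Corollary \ref{cor1} and Theorem \ref{thm2} are proved for general $K$ and $W$, with the conventions (\ref{weights}).

The set $V$ of nonzero products is an analytic manifold of dimension $d=1+\sum_k(m_kp_k-1)$. Its tangent space $T_MV$ is the image of the differential of the map $(B_1,\ldots,B_K)\mapsto B_K\otimes\cdots\otimes B_1$. Every tangent vector therefore has the form $B\otimes\dot A+\dot B\otimes A$, and $M$ is critical if and only if $\Theta-M$ is orthogonal to $T_MV$. Let $L=\{M:M_{ij}=0\}$. When $m_1p_1\ge2$, the set $V_0=V\cap L$ is a manifold of dimension $d-1$.

Put $R_i=\sum_l(\Theta_{il}-a_{il}B)x_l$. At a critical point, the derivative in $A$ gives $\sum_k(W_1)_{ik}\langle R_k,Bx_l\rangle=0$ for all $i$ and $l$. As $W_1$ is invertible,
\begin{equation}\label{normal}
\langle R_i,Bx_l\rangle=0\qquad\text{for all }i,l.
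\end{equation}
The vectors $Bx_1,\ldots,Bx_{p_1}$ are linearly independent, because $\Sigma$ is positive definite. Hence (\ref{normal}) determines row $i$ of $A$ as a continuous function of $B\ne0$, $\Sigma$ and the blocks $\Theta_{il}$. Also, by (\ref{partial}) and (\ref{astar}),
\begin{equation}\label{key}
\langle R_i,Bz\rangle=(a^*_{ij}-a_{ij})\|Bz\|^2.
\end{equation}
With $P=\Sigma^{-1}$, the usual formula for partial regression gives
\begin{equation}\label{prec}
\Gamma_l=-P_{jj}^{-1}P_{jl}.
\end{equation}

We use the following facts about semialgebraic sets [Bochnak, Coste and Roy (1998), Chapters 2 and 9]. A projection of such a set is semialgebraic and has no larger dimension. If the projection has dimension at most $a$ and all its fibers have dimension at most $b$, the set has dimension at most $a+b$. A semialgebraic subset of a semialgebraic manifold has lower dimension if its interior is empty, and a subset of lower dimension has measure zero. Counting pairs of data and critical points in this way is standard in the study of nearest point problems [Draisma et al.\ (2016)].

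\begin{proof}[Proof of Theorem \ref{thm1}]
(a) If $\Gamma_l=c_lI$, then $Bz=Bx_j-\sum_{l\ne j}c_lBx_l$. The left side of (\ref{key}) then vanishes by (\ref{normal}).

(b) Call $M\in V_0$ \emph{exceptional} if $T_MV\cap L^\perp\ne\{0\}$. We first find a point that is not exceptional.

Choose $l$ such that $\Gamma_l$ is not scalar. There is a product vector $b=b_K\otimes\cdots\otimes b_2$ for which $b^T\Gamma_l$ is not a multiple of $b^T$. Indeed, a standard basis vector will do if $\Gamma_l$ is not diagonal, and the vector of ones will do if it is. Then $B=e_1b^T$ is a Kronecker product, and $B\Gamma_l$ is not a multiple of $B$. Since $p_1\geq2$ and $(m_1,p_1)\ne(1,2)$, we can choose $A\ne0$ with $a_{ij}=a_{il}=0$. Let $M=B\otimes A$.

A matrix $N$ lies in $L^\perp$ if and only if $WN\Sigma$ vanishes outside block $(i,j)$. Calling that block $H$, we have
\[
N_{kk'}=(W_1^{-1})_{ki}\,W_{-1}^{-1}HP_{jk'}.
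\]
It follows that $N_{il}=-N_{ij}\Gamma_l$, and that $N_{ij}=0$ implies $N=0$. If $N$ also lies in $T_MV$, then $N_{ij}=\dot a_{ij}B$ and $N_{il}=\dot a_{il}B$, because $a_{ij}=a_{il}=0$. Thus $\dot a_{ij}B\Gamma_l=-\dot a_{il}B$, which forces $\dot a_{ij}=0$ and $N=0$. So $M$ is not exceptional.

Let $\Pi$ be the orthogonal projection onto $L$. A point is exceptional exactly when $\dim\Pi(T_MV)<d$. This says that all $d\times d$ minors vanish for the composition of $\Pi$ with the differential of the product map. The minors are polynomials on the linear space $\{(A,B_2,\ldots,B_K):a_{ij}=0\}$, and we have shown that one of them is not identically zero. The exceptional set thus has empty interior in $V_0$, and dimension at most $d-2$.

Now consider the semialgebraic set
\[
Z=\{(M,\Theta)\in V_0\times L:\ \Theta-M\perp T_MV\}.
\]
Its fiber over $M$ is an affine space of dimension $\dim L-\dim\Pi(T_MV)$. This is $\dim L-d$ if $M$ is not exceptional. In all cases it is at most $\dim L-(d-1)$, since $T_MV_0\subset L$. Hence
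\begin{equation}\label{dimZ}
\dim Z\le\max\{(d-1)+\dim L-d,\ (d-2)+\dim L-(d-1)\}=\dim L-1.
\end{equation}
The projection of $Z$ to $L$ therefore has measure zero. It consists of those $\Theta\in L$ having a critical point with $a_{ij}=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By (\ref{prec}), $\C{j}$ holds for all $j$ if and only if each $P_{jl}$ is a multiple of $P_{jj}$. Suppose this is so, and join $j$ and $l$ when $P_{jl}\ne0$. Since $P_{jl}=P_{lj}^T$, adjacent rows have proportional diagonal blocks. On each connected component, all blocks of $P$ are then multiples of one positive definite matrix. So $P$ is a direct sum of Kronecker products, and inversion gives (iii). Conversely, (iii) gives this form of $P$. Thus (iii) is equivalent to $\C{j}$ for all $j$.

Theorem \ref{thm1} now shows that (i) is equivalent to (iii). It also shows that (ii) implies (iii), on taking $G$ to omit a single position.

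Finally assume (iii), and let $\Theta\in L_G$. All critical points lie in $V_G=V\cap L_G$, a manifold of some dimension $d_G$ whose tangent spaces lie in $L_G$. For a given $M\in V_G$, the matrices $\Theta\in L_G$ for which $M$ is critical thus have codimension at least $d_G$. The points of $V_G$ with $a_{ij}=0$ for some $(i,j)\in G$ form a set of dimension at most $d_G-1$. The same dimension count gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) By (\ref{normal}), $\langle R_i,v\rangle=0$. The two terms of (\ref{vw}) are orthogonal, so the component of $Bz$ orthogonal to $v$ has norm $\|Bz\|\,\|w\|/\|v\|$. From (\ref{key}) and the Cauchy--Schwarz inequality,
\[
|a_{ij}-a_{ij}^*|\,\|Bz\|^2\le\delta_i\,\|Bz\|\,\|w\|/\|v\|,
\]
which is the assertion.

(b) We may assume $\tau_j>0$. Let $B_0$ maximize $\tau$, and let $v_0$ and $w_0$ be the corresponding vectors in (\ref{vw}). Choose $k\ne i$. For $\lambda>0$, define $\Theta$ by letting row $i$ of $\Theta x$ be $w_0$, row $k$ be $\lambda B_0x_1$, and all other rows be zero. Then $\Theta_{ij}=0$.

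The product whose only nonzero block is $M_{k1}=\lambda B_0$ has a loss that does not depend on $\lambda$. At any pseudotrue parameter, $\lambda B_0-a_{k1}B$ therefore stays bounded as $\lambda\to\infty$. After rescaling the factors, $B\to B_0$.

By continuity, $g_{ij}$ and $\delta_i$ converge to the values given by (\ref{normal}) at $B=B_0$. Now $w_0$ is orthogonal to $B_0x_l$ for $l\ne j$, because $v_0$ and $B_0z$ are. Its projection onto the span of all the $B_0x_l$ is thus $(\|w_0\|^2/\|v_0\|^2)v_0$, and the limiting values are
\begin{equation}\label{extremal}
g_{ij}=\frac{\|w_0\|^2}{\|v_0\|},\qquad \delta_i=\frac{\|w_0\|\,\|B_0z\|}{\|v_0\|}.
\end{equation}
Their ratio is $\tau(B_0)=\tau_j$.

(c) The case $p_1=1$ is trivial, so let $p_1\geq2$. For $c=(c_l)_{l\ne j}$ write
\[
u_c=x_j-\sum_{l\ne j}c_lx_l=z+f_c,\qquad f_c=\sum_{l\ne j}(\Gamma_l-c_lI)x_l.
\]
Put $\Lambda=\E[zz^T]$ and $F_c=\E[f_cf_c^T]$, and let $\lambda_c$ be the largest eigenvalue of $\Lambda^{-1}F_c$. With $Q=B^TW_{-1}B$,
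\begin{equation}\label{minimax}
\tau(B)^2=\inf_c\frac{\tr(QF_c)}{\tr(Q\Lambda)}\le\inf_c\lambda_c.
\end{equation}
If $K=2$ and $m_2\ge p_2$, every nonzero positive semidefinite $Q$ arises from some $B$. The set $\{Q\succeq0:\tr(Q\Lambda)=1\}$ is compact and convex, and $\tr(QF_c)$ is continuous, linear in $Q$ and convex in $c$. Under these conditions the maximum over $Q$ and the infimum over $c$ may be exchanged [Sion (1958)], giving $\tau_j^2=\inf_c\lambda_c$.

It remains to express $\inf_c\lambda_c$ through $\kappa_j$. The largest canonical correlation $\rho_c$ between $u_c$ and $x_{-j}=(x_l)_{l\ne j}$ satisfies $\rho_c^2=\lambda_c/(1+\lambda_c)$. A covariance $S$ satisfies $\C{j}$ if and only if, for some $c$, it is block diagonal in the coordinates $(u_c,x_{-j})$. Fix $c$ and standardize each of the two blocks, so that $\Sigma$ becomes
\[
\begin{pmatrix}I&H\\H^T&I\end{pmatrix},
\]
where $H$ has largest singular value $\rho_c$. The choice $S=(1-\rho_c)I$ gives $S\preceq\Sigma\preceq\kappa S$ with $\kappa=(1+\rho_c)/(1-\rho_c)$. No block diagonal $S$ does better. To see this, let $\xi$ and $\zeta$ be leading unit singular vectors of $H$. The quadratic form of $S$ has the same value at $(\xi,\zeta)$ and $(\xi,-\zeta)$, whereas that of $\Sigma$ has values $2(1+\rho_c)$ and $2(1-\rho_c)$.

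Thus $\kappa_j=\inf_c(1+\rho_c)/(1-\rho_c)$, and
\[
\inf_c\lambda_c=\inf_c\frac{\rho_c^2}{1-\rho_c^2}=\frac{(\kappa_j-1)^2}{4\kappa_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part (a) has been proved above.

(b) If $(M,W)$ is critical for (\ref{qml}), then $M$ is critical for least squares with weight $W$. The first claim follows from Theorem \ref{thm1}(a).

For the second, let $d_W$ be the dimension of the manifold of separable weights. Consider the semialgebraic set of $(W,M,\Theta,\Sigma_e)$ such that $M\in V_0$, $\Theta\in L$ and $(M,W)$ is critical. For each $W$, the possible pairs $(M,\Theta)$ have dimension at most $\dim L-1$, by (\ref{dimZ}). Given these, criticality in $W$ requires
\[
\tr\bigl(\dot W[\Sigma_e+(\Theta-M)\Sigma(\Theta-M)^T-W^{-1}]\bigr)=0
\]
for every tangent direction $\dot W$. These are $d_W$ independent affine equations in the symmetric $m\times m$ matrix $\Sigma_e$. The whole set therefore has dimension at most
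\[
d_W+(\dim L-1)+m(m+1)/2-d_W.
\]
Its projection to the space of pairs $(\Theta,\Sigma_e)$ has measure zero.

(c) Suppose the condition holds in every mode, and partition each mode as in the proof of Corollary \ref{cor1}. Distinct subarrays belong to different groups in some mode, so they are uncorrelated. For every $k$, the covariance of subarray $(c_1,\ldots,c_K)$ has a Kronecker factor $\Psi_{k,c_k}$ in mode $k$ that depends only on $c_k$. View this covariance as an element of the tensor product of $K$ matrix spaces. All its mode-$k$ fibers are multiples of $\Psi_{k,c_k}$, for every $k$, so it is a multiple of the product of these matrices.

Conversely, under the stated form the groups of any one mode $k$ are uncorrelated, and the covariance of group $c$ has $\Psi_{k,c}$ as a Kronecker factor. This is statement (iii) of Corollary \ref{cor1} for that mode.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
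Regard the outcomes as one vector in $\R^{mn}$, and let $\mathcal L$ be the subspace of mean vectors arising from $\Theta\in L$. Let $\mathcal Z$ consist of the vectors whose row $i$ at time $t$ is $H\hat z_t$, for some matrix $H$, and whose other rows vanish. These two subspaces are orthogonal, and their sum is the space of all mean vectors.

(a) At $\Theta=B\otimes A$, the component of the mean in $\mathcal Z$ has $H=a_{ij}B$. The mean is thus at distance $|a_{ij}|(\sum_t|B\hat z_t|^2)^{1/2}$ from its projection onto $\mathcal L$, at which a valid test has level $\alpha$. The Neyman--Pearson lemma for these two normal distributions gives the bound.

(b) The components of the data in $\mathcal L$, $\mathcal Z$ and $(\mathcal L+\mathcal Z)^\perp$ are independent. The first determines $\hat B$. The third has dimension $m(n-p)$ and determines $\hat\sigma$. Given $\hat B$, the quantity $\hat\sigma T$ is the inner product of the second with a unit vector, so it is $N(0,\sigma^2)$ when $\Theta\in L$. The claim follows.

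(c) The least squares estimate over $L$ converges in probability to $B\otimes A$, since its mean does and its variance is $O(1/n)$. Its nearest points in $V_0\cup\{0\}$ have the same limit, so $\hat B\to B$ in probability. Given $\hat B$, the variable $\hat\sigma T$ is normal with variance $\sigma^2$ and mean
\[
h\,\frac{n^{-1}\sum_t\hat z_t^TB^T\hat B\hat z_t}{(n^{-1}\sum_t|\hat B\hat z_t|^2)^{1/2}}.
\]
Since $n^{-1}\sum_t\hat z_t\hat z_t^T\to\E[zz^T]$, this mean converges in probability to $h\|Bz\|$. Also $\hat\sigma\to\sigma$, so $T$ converges in distribution to $N(h\sqrt{J^*},1)$. The limit of the bound in (a) follows in the same way.

(d) Let $N_0=B\otimes e_ie_j^T$. Its distances from the three nested spaces
\[
\{B\otimes\dot A:\dot a_{ij}=0\}\subset T_MV_0\subset L
\]
are $\|v\|$, $\sigma\sqrt J$ and $\|Bz\|$. As $\|v\|^2=(1+\tau(B)^2)\|Bz\|^2$, both inequalities follow.

If $J=J^*$, then $\Pi N_0\in T_MV_0$, and $N_0-\Pi N_0$ is a nonzero element of $T_MV\cap L^\perp$. So $M$ is exceptional, and the proof of Theorem \ref{thm1}(b) gives the strictness claim.

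If $m_1\ge2$, take $A\ne0$ with row $i$ equal to zero. Every $\dot B\otimes A$ then vanishes in row $i$, so $\sigma\sqrt J=\|v\|$. Choosing $B$ to maximize $\tau$ completes the proof.
\end{proof}

For the remaining proofs let $W=I$ and $m_k=p_k$. We call the mode-1 fibers of a tensor its columns, and index them by $s=1,\ldots,q$.

\begin{lemma}\label{lem1}
Suppose that the columns of $X$ are uncorrelated, with covariances $\Sigma_s$, and that $\Theta\ne0$ acts on each column $s$ separately through a matrix $\Theta_s$. Then every pseudotrue parameter has $B=\diag(b_1,\ldots,b_q)$ and
\[
A=\Bigl(\sum_sb_s\Theta_s\Sigma_s\Bigr)D^{-1},\qquad D=\sum_sb_s^2\Sigma_s.
\]
\end{lemma}

\begin{proof}
The diagonal part $B'$ of a Kronecker product $B$ of square matrices is again such a product. Because different columns are uncorrelated,
\[
\|\Theta-B\otimes A\|_\Sigma^2=\|\Theta-B'\otimes A\|_\Sigma^2+\|(B-B')\otimes A\|_\Sigma^2.
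\]
A minimizer has $A\ne0$, and hence $B=B'$. The formula for $A$ is (\ref{normal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
(a) As $p_1,q\ge2$, equation (\ref{prec}) shows that $\C{j}$ fails for almost every $\Sigma$. By Theorem \ref{thm1}(b) and Fubini's theorem, the semialgebraic set of pairs $(\Theta,\Sigma)$ with $\Theta\in L$ and a critical point in $V_0$ has measure zero. So does its image under $(\Theta,\Sigma)\mapsto(\Theta,\Sigma-\Theta\Sigma\Theta^T)$, which is a smooth map between spaces of equal dimension.

(b) Take $\sigma=1$. By (\ref{lyap}), rows in different components are uncorrelated. Row $i$ of $\Theta x$ involves only the component of $i$, so (\ref{normal}) gives $a_{ij}=0$ for $j$ outside it. We prove the other assertion in three steps.

\emph{Step 1: Analytic dependence.} The solution $\Sigma$ of (\ref{lyap}) is analytic in stable $\Theta$. Let $\Theta_0\in V\cap L_G$ be stable. As $\Theta\to\Theta_0$, all pseudotrue products tend to $\Theta_0$, since their loss is at most that of $\Theta_0$. At $\Theta=M=\Theta_0$, the Hessian of the criterion on $V$ is $2\|\cdot\|_\Sigma^2$, which is positive definite. By the analytic implicit function theorem, the pseudotrue product $M(\Theta)$ is unique and analytic on a ball in $L_G$ about $\Theta_0$.

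Let $U$ be the union of these balls. The set $V\cap L_G$ is path connected: factors with $p_k=1$ can be absorbed into $A$, and each remaining factor ranges over a space of dimension at least two with the origin removed. Its stable part is also path connected, since a path can be scaled toward zero. Hence $U$ is connected.

A nonzero analytic function on $U$ vanishes only on a set of measure zero. It therefore suffices, for each $i$ and $j$ in the same component, to find one $\Theta\in U$ with $M(\Theta)_{ij}\ne0$. For $i=j$ take $\Theta=I/2$. Now let $i\ne j$.

\emph{Step 2: A diagonal perturbation.} Let $H$ have a single nonzero entry, equal to one, in the diagonal position belonging to row $i$ and column 1 of the tensor. At $\Theta=I/2$ the residual $\Theta-M$ is zero and $\Sigma$ is a multiple of $I$. Differentiating the first-order condition there gives
\[
M(I/2+\eta H)=I/2+\eta H'+O(\eta^2),
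\]
where $H'$ is the Frobenius projection of $H$ onto $T_{I/2}V$. The diagonal of any element of this tangent space is an additive function of the $K$ indices. The diagonal of $H$ is not, since at least two modes have size two or more. Hence $\tr(H^TH')<1$.

Let $\mu$ be the entry of $M(I/2+\eta H)$ in the position singled out by $H$. We can then fix a small $\eta>0$ such that $I/2+\eta H\in U$, all diagonal entries of its pseudotrue product are nonzero, and
\begin{equation}\label{mu}
\mu\notin\{1/2+\eta,\ 2\}.
\end{equation}

\emph{Step 3: Adding a path.} Take a simple path in $G$ from $i$ to $j$, ignoring directions, and relabel its nodes $0,1,\ldots,\nu$, with $i=0$ and $j=\nu$. For each $k=1,\ldots,\nu$, choose a directed edge of $G$ joining $k-1$ and $k$. Add this edge to $I/2+\eta H$ with weight $\varepsilon$, placing it within column 1 if $k$ is odd and within column 2 if $k$ is even. For small $\varepsilon\ne0$ the resulting $\Theta$ lies in $U$, Lemma \ref{lem1} applies, and all $b_s$ are nonzero.

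Within each column the added edges are disjoint, so $\Sigma_s$ has diagonal blocks of size at most two. For an edge $k\to l$ in column $s$, let $\theta_k$ and $\theta_l$ be the corresponding diagonal entries of $\Theta_s$. Equation (\ref{lyap}) gives
\[
(\Sigma_s)_{kl}=\frac{\varepsilon\theta_k(\Sigma_s)_{kk}}{1-\theta_k\theta_l}\ne0.
\]
On the path, $D$ is therefore a positive definite tridiagonal matrix with nonzero off-diagonal entries, and it has no entries joining the path to other nodes. By the cofactor formula, $(D^{-1})_{1\nu}$ is a nonzero multiple of $D_{00}\prod_{k=2}^{\nu}D_{k-1,k}$, and so is nonzero.

Let $u$ be row 0 of $\sum_sb_s\Theta_s\Sigma_s$. Node 0 is paired with node 1 in column 1, and is isolated in the other columns. Thus only $u_0$ and $u_1$ can be nonzero, and
\[
u_1=b_1(\Theta_1\Sigma_1)_{01},\qquad D_{01}=b_1^2(\Sigma_1)_{01}.
\]
Using $D_{00}(D^{-1})_{0\nu}+D_{01}(D^{-1})_{1\nu}=0$, we obtain
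\begin{equation}\label{pathcoef}
a_{0\nu}=(D^{-1})_{1\nu}\,\frac{D_{01}}{b_1}
\left\{\frac{(\Theta_1\Sigma_1)_{01}}{(\Sigma_1)_{01}}-\frac{b_1u_0}{D_{00}}\right\}.
\end{equation}
If the first edge is $0\to1$, row 0 of $\Theta_1$ has only its diagonal entry, and the first ratio in braces is $1/2+\eta$. If the edge is $1\to0$, row 1 of $\Theta_1$ has only its diagonal entry. Then (\ref{lyap}) gives $(\Sigma_1)_{01}=(\Theta_1\Sigma_1)_{01}/2$, and the ratio is 2.

The second ratio in braces is continuous in $\varepsilon$. At $\varepsilon=0$ the matrix $D$ is diagonal, and this ratio equals $b_1a_{00}=\mu$. By (\ref{mu}) and (\ref{pathcoef}), $a_{0\nu}\ne0$ for all small $\varepsilon\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6}]
The series $\Sigma=\sum_{k\ge0}\Theta^k\Sigma_e(\Theta^T)^k$ gives $\Sigma_e\preceq\Sigma\preceq\Sigma_e/(1-\rho^2)$. Hence $\kappa_j\le1/(1-\rho^2)$, and Theorem \ref{thm2} gives the bound.

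For sharpness take $K=2$, $p_2=2$, $\Sigma_e=I$ and $0<\eta<\rho$. Let $\Theta$ act on the two columns separately, with the upper sign for column 1 and the lower sign for column 2, through
\[
\begin{pmatrix}\theta/2&\pm\theta/2&0\\ \pm\theta/2&\theta/2&0\\ \pm\eta&0&0\end{pmatrix}\oplus\theta I_{p_1-3},
\qquad\theta=\rho-\eta.
\]
Its spectral norm is at most $\theta+\eta=\rho$, and $\Theta_{32}=0$.

The product that fits rows $4,\ldots,p_1$ exactly and predicts zero in the first three rows has a loss that does not depend on $p_1$. Each row $x_k$ with $k\ge4$ is uncorrelated with all others and has covariance at least $I$. For any product, row $k$ therefore contributes at least $\min_a\|\theta I-aB\|_F^2$ to the loss. It follows that the pseudotrue $B$, suitably scaled, tends to $I$ as $p_1\to\infty$. For fixed $B$, the values of $g_{32}$ and $\delta_3$ involve only the first three rows, so they converge to their values at $B=I$.

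Now let $\eta\to0$. In the limit $x_3$ is uncorrelated with $x_1$ and $x_2$. These two rows have equal variances, and correlations $r$ and $-r$ in the two columns, where $r=\rho^2/(2-\rho^2)$. For $j=2$ and $B=I$, this gives $w=r\diag(1,-1)x_1$. Row 3 of $\Theta x$ is $\eta\diag(1,-1)x_1$, and the factor $\eta$ cancels from $g_{32}/\delta_3$. By (\ref{extremal}), this ratio tends to
\[
\tau(I)=\frac{r}{\sqrt{1-r^2}}=\frac{\rho^2}{2\sqrt{1-\rho^2}}.\qedhere
\]
\end{proof}

\section{Details of the introductory example}\label{appb}

Lemma \ref{lem1} applies to (\ref{example}), with $\Theta_1=\diag(1,2)$ and $\Theta_2=\diag(-1,2)$. Normalize $B$ so that $b_1+b_2=\sqrt2\cos\psi$ and $b_1-b_2=\sqrt2\sin\psi$. Then
\[
D=\begin{pmatrix}1&r\sin2\psi\\r\sin2\psi&1\end{pmatrix},\qquad
F:=\sum_sb_s\Theta_s\Sigma_s=\sqrt2\begin{pmatrix}\sin\psi&r\cos\psi\\2r\sin\psi&2\cos\psi\end{pmatrix}.
\]
After minimizing over $A$, the criterion is
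\[
10-\tr(FD^{-1}F^T)=\frac{2(1-r^2)(1+3\sin^2\psi)}{1-r^2\sin^22\psi}.
\]
This is smallest exactly when $\sin\psi=0$, that is, when $B$ is a multiple of $I$. Taking $B=I$ gives the stated $A$, with $g_{12}^2=2r^2$ and $\delta_1^2=2(1-r^2)$. Since $(1-r)I\preceq\Sigma\preceq(1+r)I$, inequality (\ref{kant}) gives $\tau_2\le r/\sqrt{1-r^2}$, so (\ref{leak}) holds with equality.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Bochnak, J., Coste, M. and Roy, M.-F. (1998). \emph{Real Algebraic Geometry}. Springer, Berlin.

Chen, R., Xiao, H. and Yang, D. (2021). Autoregressive models for matrix-valued time series. \emph{J. Econometrics} \textbf{222} 539--560.

Ding, S. and Cook, R. D. (2018). Matrix variate regressions and envelope models. \emph{J. R. Stat. Soc. Ser. B} \textbf{80} 387--408.

Draisma, J., Horobe\c{t}, E., Ottaviani, G., Sturmfels, B. and Thomas, R. R. (2016). The Euclidean distance degree of an algebraic variety. \emph{Found. Comput. Math.} \textbf{16} 99--149.

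Goldsmith-Pinkham, P., Hull, P. and Koles\'ar, M. (2024). Contamination bias in linear regressions. \emph{Amer. Econ. Rev.} \textbf{114} 4015--4051.

Hoff, P. D. (2015). Multilinear tensor regression for longitudinal relational data. \emph{Ann. Appl. Stat.} \textbf{9} 1169--1193.

Horn, R. A. and Johnson, C. R. (2013). \emph{Matrix Analysis}, 2nd ed. Cambridge Univ. Press, Cambridge.

Li, Z. and Xiao, H. (2021). Multi-linear tensor autoregressive models. arXiv:2110.00928.

Marrs, F. W., Campbell, B. W., Fosdick, B. K., Cranmer, S. J. and B\"ohmelt, T. (2020). Inferring influence networks from longitudinal bipartite relational data. \emph{J. Comput. Graph. Statist.} \textbf{29} 419--431.

Milliken, G. A. and Graybill, F. A. (1970). Extensions of the general linear hypothesis model. \emph{J. Amer. Statist. Assoc.} \textbf{65} 797--807.

Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} \textbf{8} 171--176.

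Sun, L. and Abraham, S. (2021). Estimating dynamic treatment effects in event studies with heterogeneous treatment effects. \emph{J. Econometrics} \textbf{225} 175--199.

Tukey, J. W. (1949). One degree of freedom for non-additivity. \emph{Biometrics} \textbf{5} 232--242.

van der Sluis, B. (2026). Identification, estimation, and robust inference of structural autoregressions for multidimensional data. arXiv:2611.13169.

White, H. (1981). Consequences and detection of misspecified nonlinear regression models. \emph{J. Amer. Statist. Assoc.} \textbf{76} 419--433.

\endgroup
\end{document}
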